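# Full $E_k$ symmetry for the toroidified 4-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sati and Voronov showed that a maximal parabolic subalgebra of the Lie algebra $\mathfrak g_k$ of type $E_k$ acts on the Sullivan minimal model $M$ of $\mathcal T^kS^4=\mathrm{Map}^0(T^k,S^4)/\!/T^k$. We extend their action to a faithful action of all of $\mathfrak g_k$, for every $k\ge3$, including the Kac–Moody cases. No such extension exists on $M$ itself. Ours is defined on a minimal Sullivan algebra $U$ that contains the model of the universal cover of $\mathcal T^kS^4$ and is universal among integrable extensions. The linear derivations of $U$ are exactly $\mathfrak g_k$ for $k\le8$, and for $k=9$ the only additional ones come from half of the Virasoro algebra. We also compute all linear derivations of $M$, answering a question of Sati and Voronov.

## 1. Setting and results

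Fix $k\ge3$ and let the ground field $F$ be $\mathbb Q$ or $\mathbb R$. We follow the conventions of [SV].

### The Lie algebra

Let $\mathfrak h$ have an orthogonal basis $h_0,\dots,h_k$, with $(h_0,h_0)=-1$ and $(h_i,h_i)=1$ for $i\geq1$. Put $\varepsilon_i=(h_i,-)$. The simple roots are
$$\alpha_i=\varepsilon_i-\varepsilon_{i+1}\quad(1\le i<k),\qquad \alpha_k=\varepsilon_0-\varepsilon_1-\varepsilon_2-\varepsilon_3,$$
and the coroots $\alpha_i^\vee$ correspond to them under the form.

The Lie algebra $\mathfrak g=\mathfrak g_k$ is generated by $\mathfrak h$ and $e_i,f_i$ $(1\le i\le k)$, subject to the Chevalley–Serre relations. It is the split Kac–Moody algebra of type $E_k$, plus a one-dimensional central summand when $k\ne9$ [SV, Prop. 4.2].

The *level* of a weight $\mu$, or of a vector of that weight, is $\mu(h_0)$. Thus $e_k$ lowers level by one, $f_k$ raises it by one, and the other generators preserve it. Write $\mathfrak l=\mathfrak{gl}_k\oplus Fh_0$ for the level-zero part of $\mathfrak g$. For $r\geq1$, write $\mathfrak n_r$ and $\mathfrak n_r^-$ for the parts of level $-r$ and $r$. The maximal parabolic subalgebra is
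$$\mathfrak p=\mathfrak l\oplus\mathfrak n,\qquad \mathfrak n=\bigoplus_{r\ge1}\mathfrak n_r .$$

### The model

By [SV, Thm. 2.6], the minimal model of $\mathcal T^kS^4$ is the differential graded commutative algebra (dgca) $M=(S(V),d)$, where $V$ has the following basis. Here $I=\{i_1<\dots<i_p\}\subset\{1,\dots,k\}$ and $s_I=s_{i_1}\cdots s_{i_p}$.

| generator | degree | weight | level |
|---|---|---|---|
| $w_i$, $1\le i\le k$ | $2$ | $-\varepsilon_i$ | $0$ |
| $a_I=s_Ig_4$, $0\le p\le3$ | $4-p$ | $-\varepsilon_0+\sum_{i\in I}\varepsilon_i$ | $1$ |
| $b_I=s_Ig_7$, $0\le p\le6$ | $7-p$ | $-2\varepsilon_0+\sum_{i\in I}\varepsilon_i$ | $2$ |

The $s_i$ are anticommuting derivations of degree $-1$ that kill the $w_j$ and the generators of degree one. They anticommute with $d$, and
$$dw_i=0,\qquad dg_4=\sum_jw_ja_j,\qquad dg_7=-\tfrac12g_4^2+\sum_jw_jb_j .$$

Superscripts denote degree, and subscripts on modules denote level. The quotient $\widetilde M=M/(V^1)$ is the minimal model of the universal cover. Its subalgebra $\widetilde M(n)$ generated in degrees at most $n$ models the $n$-th Postnikov section of that cover.

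Lie algebras act on dgcas by degree-zero derivations commuting with the differential. Such a derivation is *linear* if it preserves the space of generators, and $\operatorname{Der}_l$ denotes the Lie algebra of linear ones. We call an action of $\mathfrak g$ *integrable* if all $e_i,f_i$ act locally nilpotently. This is automatic on a dgca with finite-dimensional graded pieces.

### Previous results

Sati and Voronov found the Cartan subalgebra and root system of $E_k$ in the iterated cyclic loop spaces of $S^4$ [SV1]. To my knowledge, the strongest result for the toroidification is their main theorem.

**Theorem** [SV, Thm. 4.6]. *The action of $\mathfrak h$ in the table extends to a homomorphism $\rho:\mathfrak p\to\operatorname{Der}_lM$.*

They obtain an action of all of $\mathfrak g_k$ only for $k\le2$, where it equals the parabolic. In that range they find $\operatorname{Der}_lM=\mathfrak g_k$, and they leave higher $k$ open [SV, end of §5].

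In supergravity, $E_k$-covariant systems of Bianchi identities are known for $k\le8$. They are encoded by Borcherds superalgebras and have generators in all degrees [HJP, HJL, HP]. I do not claim the existence of such systems as new. Golub, Sati and Schreiber [GSS] recently realized the type IIA system, which corresponds to $k=1$, by a classifying space.

### New results

The first theorem determines what can be done on $M$ itself.

**Theorem A.**

1. *The map $\rho:\mathfrak p\to\operatorname{Der}_lM$ is surjective, with kernel $\bigoplus_{r\ge3}\mathfrak n_r$. We have*
$$\dim\operatorname{Der}_lM=k^2+1+\binom k3+\binom k6,$$
*and $\rho$ is an isomorphism exactly when $k\le7$.*
2. *The action $\rho$ does not extend to $\mathfrak g$, even by nonlinear derivations. For $2\le n\le7$, the induced action on $\widetilde M(n)$ extends to $\mathfrak g$ if and only if $n\le8-k$.*

For the main theorem, put
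$$v_2=w_k,\quad v_3=a_1,\quad v_4=g_4,\quad v_5=b_{12},\quad v_6=b_1,\quad v_7=g_7 .$$
The weight $\lambda_n$ of $v_n$ is dominant integral. Let $L^n$ be the simple $\mathfrak g$-module of highest weight $\lambda_n$, placed in degree $n$.

**Theorem B.** *For every $k\ge3$ there are a quadratic differential $D$ on*
$$U=S(L^2\oplus L^3\oplus\dots\oplus L^7)$$
*and a $\mathfrak p$-equivariant dgca map $\eta:M\to U$ with the following properties.*

1. *$U$ is a minimal Sullivan algebra, and all of $\mathfrak g$ acts on it linearly, integrably and faithfully.*
2. *The kernel of $\eta$ is $(V^1)$, and $\eta$ identifies $\widetilde M$ with the subalgebra on the generators of level at most $2$. For $2\le n\le 7$, the map $V^n\to L^n$ is onto exactly when $n\le8-k$.*
3. *If $N$ is a dgca with an integrable $\mathfrak g$-action, every $\mathfrak p$-equivariant dgca map $M\to N$ equals $\Phi\eta$ for a unique $\mathfrak g$-equivariant dgca map $\Phi:U\to N$.*
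4. *The whole of $M$ embeds $\mathfrak p$-equivariantly in the Chevalley–Eilenberg algebra $C(\mathfrak n;U)$, on which $\mathfrak p$ acts faithfully.*

Property 3 determines $(U,\eta)$ up to unique isomorphism. It also shows that passing to the universal cover is forced, since every such map $M\to N$ kills $V^1$. Property 4 exhibits the action of [SV] as the restriction of a faithful one.

For example, when $k=6$ the dimensions $27,21,21,15,6,1$ of $V^2,\dots,V^7$ are completed to $27,27,78,351,1728,2430$. For $k\le8$ and $F=\mathbb Q$, the algebra $U$ is finitely generated. It therefore models a simply connected rational space, which maps to the rationalized universal cover of $\mathcal T^kS^4$ surjectively on homotopy groups. For $k\ge9$, $U$ is not of finite type.

Every linear derivation of $U$ is a locally finite sum of its $\mathfrak h$-weight components, and these again commute with $D$. Let $\mathfrak d=\bigoplus_\mu\mathfrak d_\mu\subset\operatorname{Der}_lU$ be the sum of the weight spaces. We regard $\mathfrak g$ as a subalgebra of $\mathfrak d$.

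**Theorem C.**

1. *For $3\le k\le8$, $\operatorname{Der}_lU=\mathfrak g$.*
2. *For $k=9$, $\ \mathfrak d\cong\widehat{\mathfrak e}_8\rtimes zF[z]\frac{d}{dz}$, where $\widehat{\mathfrak e}_8=\mathfrak e_8[z,z^{-1}]\oplus Fc$ is the affine Lie algebra. Under this isomorphism $\mathfrak g=\widehat{\mathfrak e}_8\rtimes Fz\frac d{dz}$.*
3. *For $k\ge10$, $\mathfrak d_\mu=\mathfrak g_\mu$ for every $\mu$ of nonnegative level, and $\mathfrak d/\mathfrak g$ is infinite-dimensional.*

For $k\ge10$, I do not determine $\mathfrak d/\mathfrak g$ completely.

## 2. Preliminaries

Let $W$, $A$, $B$ be the spans of the $w_i$, $a_I$, $b_I$. Applying $s_I$ to the formulas for $d$ gives, for $I\ne\varnothing$,
$$da_I=\sum_jw_j\,s_ja_I,\qquad db_I=\sum_jw_j\,s_jb_I+\sum\pm\,a_Ja_{J'}.\tag{1}$$
The last sum runs over unordered decompositions $I=J\sqcup J'$ with $|J|,|J'|\le3$. It is never empty.

We use the following properties of $\rho$, read off from [SV, Construction 4.4].

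**(S1)** The generators have distinct weights. Each nonzero $V^n_m$ is a simple $\mathfrak l$-module. Indeed, $\mathfrak{gl}_k$ acts on $W$ by the dual standard representation, and on the other pieces by exterior powers of the standard one. The vector $v_n$ lies in the lowest level of $V^n$ and is killed by all $e_i$.

**(S2)** For $n\ge2$, each nonzero $V^n_m$ above the lowest level contains one of
$$a_{12},\qquad b_{123},\qquad b_{1234},\qquad b_{12345}.$$
Each of these has $\alpha_k^\vee$-eigenvalue $-1$. The operator $e_k$ sends them to $w_3$, $g_4$, $\pm a_4$, $\pm a_{45}$ respectively.

We also use standard facts on symmetrizable Kac–Moody algebras. They hold over $F$ by base change and are unaffected by the central summand. Let $\mathcal W$ be the Weyl group and $\mathfrak u^-$ the subalgebra generated by the $f_i$. Let $L$ be a simple module with highest weight vector $v$ of dominant integral weight $\lambda$.

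**(K1)** Every nonzero ideal of $\mathfrak g$ meets $\mathfrak h$ nontrivially [K, Thm. 9.11]. Every root satisfies $(\beta,\beta)\le2$, and has multiplicity one if equality holds [K, §§5.1–5.2].

**(K2)** $L$ is integrable. It is presented by the relations $hv=\lambda(h)v$, $e_iv=0$ and $f_i^{\lambda(\alpha_i^\vee)+1}v=0$. As a $\mathfrak u^-$-module it is presented by the last relations alone [K, Cor. 10.4].

**(K3)** Every weight $\mu$ of $L$ satisfies $(\mu,\mu)\le(\lambda,\lambda)$. The elements of $\mathcal W\lambda$ are weights of multiplicity one [K, Props. 11.4 and 10.1].

Two elementary facts will also be needed.

**(K4)** Let $m_0$ be the level of $\lambda$. Then $L_{m+1}=\mathfrak n_1^-L_m$ for $m\ge m_0$, and no nonzero vector of level above $m_0$ is killed by $\mathfrak n_1$.

For the first claim, $\mathfrak n_1^-L_m$ is $\mathfrak l$-stable and contains $f_kL_m$. For the second, the vectors of a given level killed by $\mathfrak n_1$ form an $\mathfrak l$-module, and one of maximal weight is killed by all $e_i$.

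**(K5)** Suppose $u\ne0$, $e_iu=0$, $\alpha_i^\vee u=tu$, and $f_i$ acts nilpotently on $u$. Then $t$ is a nonnegative integer and $f_i^{t+1}u=0$.

This follows from $e_if_i^ju=j(t-j+1)f_i^{j-1}u$.

## 3. The linear derivations of $M$

We prove Theorem A(1).

For homogeneous $\xi\in V^*$, let $\partial_\xi$ be the graded derivation with $\partial_\xi v=\xi(v)$ for $v\in V$. Put $\theta_\xi=[\partial_\xi,d]$. This derivation graded-commutes with $d$, and $\theta_\xi v=\partial_\xi dv\in V$. For $X\in\operatorname{Der}_lM$ we have $[X,\partial_\xi]=-\partial_{\xi\circ X}$, so
$$[X,\theta_\xi]=-\theta_{\xi\circ X}.\tag{2}$$
By (1), $\theta_{w_i^*}=s_i$. If $X(V)\subset A\oplus B$, then (2) shows that $X$ commutes with all $s_i$. Hence
$$X(V)\subset A\oplus B,\quad XW=0,\quad Xg_4=Xg_7=0\qquad\Longrightarrow\qquad X=0.\tag{3}$$

**No derivation raises level.** By (1) and the distinctness of the weights,
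$$W=V^2\cap\ker d,\qquad W\oplus A=\{v\in V: dv\in W\cdot V\}.$$
So every $X\in\operatorname{Der}_lM$ preserves $W$ and $W\oplus A$. Since $d$ preserves level, $X$ is a sum of elements of $\operatorname{Der}_lM$ that lower level by $r=0,1,2$. We treat these separately.

**The case $r=0$.** Subtracting a unique element of $\mathfrak l$, we may assume $XW=0$ and $Xg_4=0$. Write $Xg_7=tg_7$. The coefficient of $g_4^2$ in $dXg_7=Xdg_7$ gives $t=0$, so $X=0$ by (3). Thus $\rho$ identifies $\mathfrak l$ with the level-preserving part.

**The cases $r=1,2$.** Put $p=3r$, and let $g=g_4$ if $r=1$ and $g=g_7$ if $r=2$. Write
$$X(s_{i_2}\cdots s_{i_p}g)=\sum_j\phi(j,i_2,\dots,i_p)\,w_j .$$
The element $u=s_{i_3}\cdots s_{i_p}g$ has degree $3$ and level $r$, so $Xu=0$. Also $XW=0$, and $XA=0$ if $r=2$. Therefore (1) gives
$$0=Xdu=\sum_{i,j}\phi(j,i,i_3,\dots,i_p)\,w_iw_j .$$
So $\phi$ is alternating in its first two arguments. It is alternating in its last $p-1$ arguments by definition, hence in all of them.

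Define $\xi\in(V^1_r)^*$ by $\xi(s_{i_1}\cdots s_{i_p}g)=\phi(i_1,\dots,i_p)$. By (1), $\theta_\xi$ agrees with $X$ on $V^2_r$, so $X-\theta_\xi$ maps $V$ into $A\oplus B$. It also kills $W$, $g_4$ and $g_7$, which have the lowest level in their degrees. By (3), $X=\theta_\xi$.

Conversely, each $\xi\in(V^1_r)^*$ gives such a derivation, and $\theta_\xi|_{V^2_r}$ determines $\xi$. So the part of $\operatorname{Der}_lM$ that lowers level by $r$ is $(V^1_r)^*$. This $\mathfrak l$-module is simple or zero, of dimension $\binom k{3r}$.

**Comparison with $\mathfrak n$.** A root of $\mathfrak n_r$ has the form $r\varepsilon_0-\sum c_i\varepsilon_i$ with $c_i\in\mathbb Z$ and $\sum c_i=3r$. For $r=1,2$, (K1) gives $\sum c_i^2\le r^2+2=3r$. Hence all $c_i\in\{0,1\}$, the root has norm $2$, and $\dim\mathfrak n_r\le\binom k{3r}$.

Since $\rho(e_k)\ne0$, the map $\mathfrak n_1\to(V^1_1)^*$ is onto, and so bijective. If $k\ge6$, take $\xi=a_{123}^*$ and $\zeta=a_{456}^*$. Then $\zeta(\theta_\xi b_{123456})=\pm1$, so $[\theta_\xi,\theta_\zeta]\ne0$ by (2). Hence $\mathfrak n_2\to(V^1_2)^*$ is bijective too. For $k<6$ both sides vanish.

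For $r\ge3$, $\mathfrak n_r$ acts by zero because $V$ has only levels $0,1,2$. Finally, for $k=3,\dots,8$,
$$\dim\mathfrak n=1,4,10,21,42,92,\qquad \tbinom k3+\tbinom k6=1,4,10,21,42,84,$$
and $\mathfrak n$ is infinite-dimensional for $k\ge9$. This proves Theorem A(1). ∎

## 4. Completing the generators

The following two lemmas are in the spirit of Borel–Weil induction from a parabolic subgroup.

**Lemma 1.** *For $2\le n\le7$ there is an isomorphism of $\mathfrak p$-modules $\eta:V^n\to L^n_{\le2}$. Moreover, $L^n=L^n_{\le2}$ exactly when $n\le8-k$.*

*Proof.* Let $\mu=-m\varepsilon_0+\sum c_i\varepsilon_i$ be a weight of $L^n$. Its level is $m$ and the $c_i$ are integers. All roots vanish on $K=-3h_0+\sum_{i\ge1}h_i$. The table gives $\lambda_n(K)=1-n$ and $(\lambda_n,\lambda_n)=3-n$. By (K3),
$$\sum c_i=3m+1-n,\qquad \sum c_i^2\le m^2+3-n .$$
Subtracting,
$$\sum c_i(c_i-1)\le(m-1)(m-2).\tag{4}$$

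If $m=1$ or $2$, then all $c_i\in\{0,1\}$, so $\mu$ is the weight of some $a_I$ or $b_I$ of degree $n$. Level $m\le0$ occurs only for $n=2$ and $m=0$. Then $\sum c_i=-1$ and $\sum c_i^2\le1$, so $\mu$ is the weight of some $w_i$.

Conversely, every weight of $V^n$ lies in $\mathcal W\lambda_n$. Indeed, the symmetric group is transitive on the weights of each level, and by (S2) the reflection in $\alpha_k$ connects consecutive levels. By (K3), $V^n_m$ and $L^n_m$ have the same character for $m\le2$. Choose $\mathfrak l$-isomorphisms $\eta_m:V^n_m\to L^n_m$.

Let $V^n_m\neq0$ be a level above the lowest, and consider the action maps
$$\mathfrak n_1\otimes V^n_m\to V^n_{m-1},\qquad \mathfrak n_1\otimes L^n_m\to L^n_{m-1}.$$
The first is nonzero by (S2) and the second by (K4). By §3, $\mathfrak n_1\cong\Lambda^3(F^k)^*$ as a $\mathfrak{gl}_k$-module. By Pieri's rule its tensor product with a simple module is multiplicity free. So the two maps agree up to a nonzero scalar. Rescale the $\eta_m$ in order of increasing $m$ to make these scalars $1$. Then $\eta=\bigoplus\eta_m$ commutes with $\mathfrak l$ and $\mathfrak n_1$, which generate $\mathfrak p$.

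Suppose $n\le8-k$. A weight of level $3$ would have $\sum c_i=10-n\ge k+2$. Since $c(c-1)\ge2(c-1)$ for every integer $c$, this gives $\sum c_i(c_i-1)\ge4$, contradicting (4). So $L^n_3=0$, and all higher levels vanish by (K4).

Suppose $n\ge9-k$. Choose $I\subset\{3,\dots,k\}$ with $|I|=7-n$. Then $b_I$ has positive $\alpha_k^\vee$-eigenvalue. By integrability, $f_k\eta(b_I)$ is a nonzero vector of level $3$. ∎

**Lemma 2.** *Let $N$ be an integrable $\mathfrak g$-module. Then $\operatorname{Hom}_{\mathfrak p}(V^1,N)=0$. For $2\le n\le7$, composition with $\eta$ is a bijection*
$$\operatorname{Hom}_{\mathfrak g}(L^n,N)\longrightarrow\operatorname{Hom}_{\mathfrak p}(V^n,N).$$

*Proof.* Let $\psi:V^n\to N$ be a $\mathfrak p$-map that vanishes below level $m$. Suppose $V^n_m$ contains a generator $x$ with negative $\alpha_k^\vee$-eigenvalue. Then $e_k\psi(x)=\psi(e_kx)=0$, so $\psi(x)=0$ by (K5). Since $V^n_m$ is simple, $\psi$ vanishes on $V^n_m$.

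For $n=1$, apply this observation to $a_{123}$, of eigenvalue $-2$. If $k\ge6$, apply it next to $b_{123456}$, of eigenvalue $-1$. This proves the first claim.

Now let $n\ge2$. The displayed map is injective because $\eta(v_n)$ generates $L^n$. Let $\phi:V^n\to N$ be a $\mathfrak p$-map. The vector $\phi(v_n)$ has weight $\lambda_n$ and is killed by all $e_i$. By (K5) and (K2), there is a $\mathfrak g$-map $\Phi:L^n\to N$ with $\Phi\eta(v_n)=\phi(v_n)$.

The $\mathfrak p$-map $\phi-\Phi\eta$ kills $v_n$, hence the lowest level of $V^n$. By (S2) and the observation, it kills each higher level in turn. So $\phi=\Phi\eta$. ∎

## 5. Proofs of Theorem B and Theorem A(2)

**Construction.** Put $\mathbb L=\bigoplus_{n=2}^7L^n$ and $U=S(\mathbb L)$, with $\mathfrak g$ acting by derivations. This action is integrable. Extend the maps of Lemma 1, together with $\eta(V^1)=0$, to an algebra map $\eta:M\to U$. It is $\mathfrak p$-equivariant.

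Since $\rho(\mathfrak p)$ commutes with $d$, each map
$$\eta d:V^n\to(S^2\mathbb L)^{n+1}$$
is $\mathfrak p$-equivariant. By Lemma 2 it is zero for $n=1$. For $n\ge2$ it equals $D\eta$ for a unique $\mathfrak g$-map $D:L^n\to(S^2\mathbb L)^{n+1}$. Extend $D$ to a derivation of degree one. Then $D$ commutes with $\mathfrak g$, and $D\eta=\eta d$ on $M$.

The derivation $D^2$ commutes with $\mathfrak g$, and $D^2\eta(v_n)=\eta(d^2v_n)=0$. Since $\eta(v_n)$ generates $L^n$, we get $D^2=0$.

**Part 1.** The generators have degree at least two and $D$ is quadratic, so $U$ is a minimal Sullivan algebra. The weights of $w_1,\dots,w_k,g_4$ span $\mathfrak h^*$, so $\mathfrak h$ acts faithfully. By (K1), so does $\mathfrak g$.

**Part 2** follows from Lemma 1. From now on we regard $\widetilde M$ as a subalgebra of $U$.

**Part 3.** Let $\phi:M\to N$ be a $\mathfrak p$-equivariant dgca map. By Lemma 2, $\phi(V^1)=0$, and for $n\geq2$ the restriction $\phi|_{V^n}$ extends uniquely to a $\mathfrak g$-map $L^n\to N^n$. These extensions define the unique $\mathfrak g$-equivariant algebra map $\Phi:U\to N$ with $\Phi\eta=\phi$.

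The map $\Phi D-d_N\Phi$ is $\mathfrak g$-equivariant and kills each $v_n$. It therefore vanishes on $\mathbb L$, and by the Leibniz rule on $U$.

**Part 4.** Let $\mathfrak n^\vee$ be the graded dual of $\mathfrak n$, placed in degree one. Choose dual homogeneous bases $x_j$ and $y^j$. The algebra $C(\mathfrak n;U)=\Lambda\mathfrak n^\vee\otimes U$ has differential
$$y\mapsto\tfrac12\sum_jy^j\,(x_j\cdot y),\qquad u\mapsto Du+\sum_jy^j\,(x_j\cdot u)\qquad(y\in\mathfrak n^\vee,\ u\in U).\tag{5}$$
The sums are finite because levels are bounded below and each $\mathfrak n_r$ is finite-dimensional. Since $\mathfrak n$ is an ideal of $\mathfrak p$, the algebra $\mathfrak p$ acts on this dgca. The action is faithful by Part 1.

By §3, $\bar{\mathfrak n}=\rho(\mathfrak n)$ consists of the $\theta_\xi$ with $\xi\in(V^1)^*$. By (2), the pairing $\langle y,\theta_\xi\rangle=\xi(y)$ identifies $V^1$ with $\bar{\mathfrak n}^\vee$ as a $\mathfrak p$-module.

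Take dual bases $\bar y^j$ of $V^1$ and $\xi_j$ of $(V^1)^*$. The operator $\sum\bar y^j\partial_{\xi_j}$ counts the degree-one factors of a monomial. Applying it to $dy$ and $dv$, for $y\in V^1$ and $v\in V^{\ge2}$, gives
$$dy=\tfrac12\sum_j\bar y^j\,\theta_{\xi_j}y,\qquad dv=\tilde dv+\sum_j\bar y^j\,\theta_{\xi_j}v,$$
where $\tilde d$ is the differential of $\widetilde M$. These formulas have the form (5), so $M=C(\bar{\mathfrak n};\widetilde M)$. The surjection $\mathfrak n\to\bar{\mathfrak n}$ and the inclusion $\widetilde M\subset U$ now give the required embedding. ∎

**Proof of Theorem A(2).** If $n\le8-k$, then $\widetilde M(n)=S(L^2\oplus\dots\oplus L^n)$, which is $\mathfrak g$-stable.

Suppose $n\ge9-k$ and the action on $\widetilde M(n)$ extends to $\mathfrak g$. Then $\mathfrak g$ acts on the space of indecomposables of degree $n$, which is $V^n$. As in Lemma 1, some $b_I\in V^n$ has positive $\alpha_k^\vee$-eigenvalue. But $f_kb_I=0$, since $V^n$ has no level $3$. This is impossible in a finite-dimensional $\mathfrak{sl}_2$-module. The same argument with $n=7$ applies to $M$. ∎

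## 6. The linear derivations of $U$

Write $R=L^2$ and $Q=L^3$, so that $D(Q)\subset S^2R$ and $R_0=W$.

### Derivations that do not lower level

**Lemma 3.** *Let $X\in\operatorname{Der}_lU$ raise level by $r\ge0$. Suppose $XR_0=0$, and also $XR_1=0$ if $r=0$. Then $X=0$.*

*Proof.* Let $\partial_i$ be the derivation of $S(R)$ with $\partial_iw_j=\delta_{ij}$ and $\partial_iR_{>0}=0$. We first prove two facts.

(a) *If $q\in Q_m$, $m\ge2$ and $Dq\in W\cdot R$, then $q=0$.*

The set $Q'=\{q\in Q:Dq\in W\cdot R\}$ is a $\mathfrak p$-submodule. The space $Q_2$ is spanned by the $b_I$ with $|I|=4$, which have distinct weights. By (1), $Db_I$ contains terms $\pm a_Ja_{J'}$ with $|J|=|J'|=2$. So $Q'_2=0$. By (K4) and induction, $Q'_m=0$ for all $m\ge2$.

(b) *For $m\ge1$, we have $R_m=\sum_i\partial_iD(Q_m)$.*

For $m=1$ this holds because $\partial_iDa_j=s_ia_j$. Elements of $\mathfrak n_1^-$ commute with $D$. They also commute with $\partial_i$, since they map $R$ into $R_{>0}$. The general case follows from (K4).

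Now suppose that $X$ kills $R_{<m}$, where $m\ge1$ and $m+r\ge2$. For $q\in Q_m$, write
$$Dq=\sum_iw_iu_i+q',\qquad u_i=\partial_iDq\in R_m,\quad q'\in S^2(R_{<m}).$$
Then $DXq=\sum_iw_iXu_i$. Since $Xq$ has level $m+r\ge2$, fact (a) gives $Xq=0$. Hence all $Xu_i=0$, and $XR_m=0$ by (b). By induction, $XR=0$.

For $n\ge3$ we have $Dv_n\ne0$, so $D$ is injective on the simple module $L^n$. As $D(L^n)$ involves only generators of lower degree, induction on $n$ gives $XL^n=0$. ∎

**Proposition 4.** *If $\mu$ has level $r\ge0$, then $\mathfrak d_\mu=\mathfrak g_\mu$.*

*Proof.* Let $X\in\mathfrak d_\mu$.

*The case $r=0$.* Subtract an element of $\mathfrak{gl}_k$ so that $XW=0$. Write $Xa_i=\sum_lc_{il}a_l$. The equation $XDa_i=DXa_i$ gives
$$X(s_ja_i)=\sum_lc_{il}\,s_ja_l\qquad\text{for all }i,j.$$
Taking $j=i$ shows that $c_{il}=0$ for $l\ne i$. Then $s_ja_i=-s_ia_j$ gives $c_{ii}=c_{jj}$. So $X$ is a scalar on $R_1$. After subtracting a multiple of $h_0$, Lemma 3 applies. Hence the original $X$ lies in $\mathfrak l$.

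*The case $r>0$.* We use Kostant's Casimir equations for the highest weight orbit, which Peterson and Kac [PK] extended to Kac–Moody algebras. Put $v=g_4$, $\lambda=\lambda_4=-\varepsilon_0$ and $u=Xv$.

The projection $\pi:S^2\mathbb L\to S^2L^4$ commutes with $\mathfrak g$ and with $X$. Since $\pi Dg_7=-\frac12v^2$, the module $\pi D(L^7)$ is generated by $v^2$. It contains $-\pi DXg_7=uv$. Thus
$$t=u\otimes v+v\otimes u$$
lies in the submodule of $L^4\otimes L^4$ generated by $v\otimes v$.

Let $\Omega=\sum x_a\otimes x^a$, where $x_a$ and $x^a$ are bases of weight vectors of $\mathfrak g$, dual under the invariant form. On any element of $L^4\otimes L^4$, only finitely many terms are nonzero. The operator $\Omega$ commutes with $\mathfrak g$ [K, §§2.4–2.6] and multiplies $v\otimes v$ by $(\lambda,\lambda)$. Hence $\Omega t=(\lambda,\lambda)t$.

Take the component of this equation in $L^4\otimes v$. The term $\Omega(u\otimes v)$ contributes $(\lambda+\mu,\lambda)\,u\otimes v$. The term $\Omega(v\otimes u)$ contributes $yv\otimes v$ for some $y\in\mathfrak g_\mu$. Since $(\mu,\lambda)=-r$, we obtain $ru=yv$.

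Replacing $X$ by $X-y/r$, we may assume $Xg_4=0$. Then
$$0=XDg_4=\sum_i(Xw_i)\,a_i+\sum_iw_i\,Xa_i .$$
The two sums lie in $R_r\cdot Q_1$ and $R_0\cdot Q_{r+1}$, so each vanishes. Thus $XW=0$, and $X=0$ by Lemma 3. ∎

The operators $\exp(f_i)\exp(-e_i)\exp(f_i)$ are linear dgca automorphisms of $U$. They normalize $\mathfrak g$ and act on weights by the simple reflections [K, §3.8]. Proposition 4 therefore gives
$$\mathfrak d_\mu\ne\mathfrak g_\mu\quad\Longrightarrow\quad\text{every element of }\mathcal W\mu\text{ has negative level}.\tag{6}$$
All weights of $\mathfrak d$ lie in the root lattice, because $\mathfrak d$ preserves each $L^n$.

**Proof of Theorem C(1).** For $k\le8$, the space $\mathbb L$ is finite-dimensional, so $\operatorname{Der}_lU=\mathfrak d$. The group $\mathcal W$ is finite, and $\sum_{w\in\mathcal W}w\mu=0$ for $\mu$ in the root lattice. By (6), $\mathfrak d=\mathfrak g$. ∎

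### The additional derivations for $k\ge9$

The $e_i,f_i$ with $i\in\{1,\dots,8,k\}$ generate a copy of $\widehat{\mathfrak e}_8$. In it, the indices $1,\dots,7,k$ generate $\mathfrak e_8$, and $f_8\in z^{-1}\mathfrak e_8$. The null root is $\delta=3\varepsilon_0-\varepsilon_1-\dots-\varepsilon_9$. It has level $-3$, and its coefficients on all nine simple roots of the subdiagram are positive. For $m\ge1$, the operator $\sigma_m=-z^{m+1}\frac d{dz}$, with $\sigma_m(c)=0$, is a derivation of $\widehat{\mathfrak e}_8$ [K, §§7.3–7.4].

For $k=9$ the operators in the next lemma are the familiar Sugawara operators. Related extensions of $E_{10}$ and $E_{11}$ occur in tensor hierarchy algebras [BKPPS, CP]. The point here is that the operators commute with $D$.

**Lemma 5.** *For $k\ge9$ and $m\ge1$, there is $\ell_m\in\mathfrak d_{m\delta}\setminus\mathfrak g$ with $[\ell_m,f_8]=\sigma_m(f_8)$ and $[\ell_m,f_i]=0$ for $i\ne8$.*

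*Proof.* The prescribed values define a derivation of weight $m\delta$ from the free Lie algebra on the $f_i$ to $\mathfrak g$. It kills the Serre relations within the affine subdiagram, where it agrees with $\sigma_m$. On any other Serre relation, its value has a weight with simple-root coefficients of both signs, so that value is zero. We obtain a derivation $\sigma:\mathfrak u^-\to\mathfrak g$.

The formula $f\cdot(u,u')=(fu,\ \sigma(f)u+fu')$ makes $L^n\oplus L^n$ a $\mathfrak u^-$-module. Put $j=\lambda_n(\alpha_i^\vee)+1$. Then $f_i^j(v_n,0)=0$, because $f_i^jv_n=0$ and $\lambda_n+m\delta-j\alpha_i$ is not a weight of $L^n$.

By (K2), there is a $\mathfrak u^-$-map $L^n\to L^n\oplus L^n$ sending $v_n$ to $(v_n,0)$. It has the form $u\mapsto(u,\ell_mu)$, where $\ell_m$ has weight $m\delta$ and $[\ell_m,f]=\sigma(f)$. Extend $\ell_m$ to a derivation of the graded algebra $U$.

For $f\in\mathfrak u^-$ we have $[[\ell_m,D],f]=[\sigma(f),D]=0$. Since $\ell_m$ lowers level by at least three, it kills the generators of $\widetilde M$, and hence $\widetilde M$. In particular it kills $v_n$ and $Dv_n$. So $[\ell_m,D]$ commutes with $\mathfrak u^-$ and kills every $v_n$. It is therefore zero, and $\ell_m\in\mathfrak d_{m\delta}$.

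Finally, $\mathfrak g_{m\delta}$ is $z^m$ times the Cartan subalgebra of $\mathfrak e_8$. No nonzero element of it commutes with $f_1,\dots,f_7,f_k$. The operator $\ell_m$ does commute with them, and it is nonzero because $\sigma_m(f_8)\neq0$. So $\ell_m\notin\mathfrak g$. ∎

Proposition 4 and Lemma 5 prove Theorem C(3).

**Proof of Theorem C(2).** Let $k=9$. The Weyl group contains translations, which act on the root lattice by $\mu\mapsto\mu-(\mu,\beta)\delta$ for $\beta$ in the root lattice of $\mathfrak e_8$ [K, §6.5]. If $\mu\notin\mathbb Z\delta$, some translate of $\mu$ has positive level. By (6), $\mathfrak d_\mu=\mathfrak g_\mu$ unless $\mu=m\delta$ with $m\ge1$.

For $m\geq 1$ we therefore have a map
$$\mathfrak d_{m\delta}\longrightarrow\bigoplus_{i=1}^9\mathfrak g_{m\delta-\alpha_i},\qquad X\mapsto([X,f_i])_i.\tag{7}$$
It is injective, because $X$ kills each $v_n$ for weight reasons and the $v_n$ generate $\mathbb L$ over $\mathfrak u^-$. The target has dimension $9$ by (K1), while $\dim\mathfrak g_{m\delta}=8$. Hence
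$$\mathfrak d=\mathfrak g\oplus\bigoplus_{m\ge1}F\ell_m .$$

It remains to find the brackets. The operator $\operatorname{ad}\ell_m$ sends $e_i$ and $f_i$ into $\mathfrak g_{m\delta\pm\alpha_i}$, so it preserves $\widehat{\mathfrak e}_8$. The derivation $\tau=\operatorname{ad}\ell_m-\sigma_m$ of $\widehat{\mathfrak e}_8$ kills all $f_i$ and all $\alpha_i^\vee$. Thus $\tau(e_j)$ lies in a positive root space and commutes with all $f_i$, so it vanishes by [K, Lemma 1.5]. Hence $\operatorname{ad}\ell_m=\sigma_m$ on $\widehat{\mathfrak e}_8$.

The injectivity of (7) now gives $[\ell_m,\ell_{m'}]=(m-m')\ell_{m+m'}$. Since $\ell_m$ has weight $m\delta$, we also have $[z\frac d{dz},\ell_m]=m\ell_m$. So $\ell_m\mapsto-z^{m+1}\frac d{dz}$ extends the identity of $\mathfrak g$ to the stated isomorphism. ∎
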